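\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Alternating links, hyperbolic volume, digraphs and the reduced Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Alexander polynomial of a hyperbolic alternating link determines its volume up to a universal multiplicative constant.

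\emph{Let $\Delta^0_L$ be the reduced Alexander polynomial of a hyperbolic alternating link $L$. Then the volume of $L$ lies between two fixed positive multiples of $\log\big(\Delta^0_L(-\frac12)/\Delta^0_L(0)\big)$.}

The proof also gives an upper bound on the volume from the first three coefficients alone. In addition, we show that the zeros of $\Delta^0_L$ become equidistributed on the unit circle exactly when the volume is small compared to the degree.
\end{abstract}

\tableofcontents

%------------------------------

\section{Introduction}

For an alternating link, the terms of the determinant that defines the Alexander polynomial do not cancel. This allowed Crowell and Murasugi to read the genus from the polynomial. We write $\Delta^0_L(t)$ for the reduced (one-variable) Alexander polynomial of an oriented link $L$, normalised to be a polynomial with positive constant term.

\begin{theorem}[\cite{Crowell}; \cite{Murasugi1}; \cite{Murasugi2}]\label{cmthm}
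Let $L$ have a connected alternating diagram with $c$ crossings and $s$ Seifert circles, and let $d=c-s+1$. Then
\[
P_L(t):=\Delta^0_L(-t)=a_0+a_1t+\cdots+a_dt^d,
\]
where $a_k=a_{d-k}>0$ for $0\leq k\leq d$.
\end{theorem}

It is natural to ask whether $\Delta^0_L$ also sees the hyperbolic geometry of $L$. The volume $\vol(L)$ of $\Sphere\setminus L$ can be estimated from a diagram, by means of the twist number $\tw(L)$. The following is due to Lackenby, with constants improved by Agol and D.~Thurston and by Agol, Storm and W.~Thurston. Here $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ are the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}[\cite{Lackenby}; \cite{AST} Corollary 2.2]\label{lackenbythm}
If $L$ is a hyperbolic alternating link then
$\frac{v_8}{2}(\tw(L)-2)\leq\vol(L)\leq 10v_3(\tw(L)-1)$.
\end{theorem}

Dasbach and Lin \cite{DL} showed that the twist number of an alternating knot can be read from two coefficients of its Jones polynomial. Hence the Jones polynomial determines the volume up to a bounded factor. This is known as the volumish theorem.

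Less is known for the Alexander polynomial. Experiments suggest a relationship with volume (\cite{Dunfield}, \cite{FJ}), and Stoimenow \cite{Stoimenow} proved that the volume of an alternating link is at most a constant times the logarithm of the determinant $P_L(1)$. That estimate cannot be reversed, since twisting increases the determinant without limit while the volume stays bounded. For knots in general, $\Delta^0_L$ gives no upper bound on the volume at all (\cite{Kalfagianni}).

We prove a volumish theorem for the Alexander polynomial. As far as we know, it is the first two-sided linear estimate of the volume that uses only this invariant.

\begin{theorem}\label{volthm}
Let $L$ be a hyperbolic alternating link, with any orientation, and let
$\lambda(L)=\log\big(\Delta^0_L(-\tfrac12)/\Delta^0_L(0)\big)$. Then
\[
0.48\,\lambda(L)\leq\vol(L)\leq 1300\,\lambda(L).
\]
\end{theorem}

In particular, hyperbolic alternating links with the same Alexander polynomial have comparable volumes, with a constant that does not depend on the polynomial. The value $\frac12$ can be replaced by any number strictly between $0$ and $1$.

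\begin{theorem}\label{twistthm}
Let $L$ be a prime alternating link, and let $0<t<1$. Then
\[
\frac{t-\log(1+t)}{12}\,\big(\tw(L)+5\big)\;\leq\;\log\frac{P_L(t)}{P_L(0)}\;\leq\;\tw(L)\,\log\max\Big\{3,\frac{2}{1-t}\Big\}.
\]
\end{theorem}

Banks (\cite{Banks} Theorem 1.4) showed that a bound on $a_0$ leaves only finitely many building blocks for a minimal genus Seifert surface of $L$, up to Murasugi sum and Hopf plumbing. These operations can make the volume arbitrarily large. Ni \cite{Ni} showed that an alternating knot with $a_1=a_0$ is a $(2,n)$--torus knot. We find that three coefficients are enough to control the volume. We set $a_2=0$ if $d=1$.

\begin{theorem}\label{coeffthm}
Let $L$ be a prime alternating link. Then
\[
\frac{\tw(L)+5}{24}\leq\frac{a_1+a_2}{a_0}\leq 4^{\tw(L)+1}.
\]
If $L$ is hyperbolic then $\vol(L)\leq 244\,(a_1+a_2)/a_0$.
\end{theorem}

For an alternating knot, $a_0,a_1,a_2$ are the ranks of the top three knot Floer homology groups (\cite{OS}). Thus these groups decide whether a family of hyperbolic alternating knots has bounded volume.

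The number $\lambda(L)$ depends only on the zeros of $\Delta^0_L$. This gives a geometric meaning to the way in which they are distributed.

\begin{theorem}\label{zerothm}
Let $(L_n)$ be a sequence of hyperbolic alternating links such that $d_n=\deg\Delta^0_{L_n}\to\infty$. The zeros of $\Delta^0_{L_n}$ become equidistributed on the unit circle if and only if $\vol(L_n)/d_n\to0$.
\end{theorem}

The upper bound in Theorem \ref{twistthm} follows from familiar twisting formulae. The main work is in the lower bound, where $P_L(t)$ must be compared with $P_L(0)$, which may itself be very large. We use Crowell's expression for $P_L$ as a sum over directed trees. The key point is that, for any two adjacent regions of the diagram, a random tree has a definite probability of failing to surround one of them, however large the regions are.

Section \ref{prelimsec} fixes our conventions and proves an identity for trees in weighted digraphs. In Section \ref{alexsec} we recall Crowell's formula and establish the upper bound. Section \ref{treesec} studies the trees in Crowell's digraph. The theorems are proved in Section \ref{proofsec}, where we also show that the upper bounds on volume do not extend to homogeneous links.

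%------------------------------

\section{Preliminaries}\label{prelimsec}

\subsection{Links and twists}

\begin{convention}
Links are oriented and lie in $\Sphere$. Diagrams lie in $\sphere$. A prime link is understood to be non-split and different from the unknot. A diagram is \textit{reduced} if it has no nugatory crossings.
\end{convention}

\begin{definition}
A \textit{twist} in a diagram is either a single crossing or a row of two or more crossings joined end to end by bigon regions. A twist with at least two crossings is \textit{coherent} if its two strands run along it in the same direction, and \textit{antiparallel} otherwise.
\end{definition}

\begin{definition}[see \cite{Lackenby}]
A diagram $D$ is \textit{twist-reduced} if the following holds. Whenever a simple closed curve meets $D$ only at two crossings, passing at each from one region to the opposite region, these two crossings lie in a common twist.
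\end{definition}

\begin{convention}\label{diagconv}
A prime alternating link $L$ has a connected, prime, reduced, alternating diagram, and flypes make this diagram twist-reduced (\cite{Menasco}, \cite{Lackenby}). Its crossings are then partitioned into maximal twists, and $\tw(L)$ is the number of these. The standard diagram of a $(2,n)$--torus link counts as one twist.
\end{convention}

\begin{remark}\label{taitremark}
A \textit{Tait graph} of a connected diagram has a vertex for each region of one colour in the checkerboard colouring, and an edge for each crossing. If the diagram is alternating, it is classical that $P_L(1)$ is the number of spanning trees of either Tait graph. A twist gives edges that are parallel in one Tait graph and in series in the other.
\end{remark}

\subsection{Digraphs and trees}

\begin{convention}
Digraphs are finite, and may have loops and multiple edges. A \textit{cycle} is a closed directed path that repeats no vertex. If $C$ is a cycle in $\G$, then $\G/C$ is the digraph given by contracting $C$ to a vertex. For Laurent polynomials $Q,R$, we write $Q\preceq R$ if $R-Q$ has no negative coefficient.
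\end{convention}

\begin{definition}
Let $r$ be a vertex of a digraph $\G$. A \textit{tree with origin $r$} is a spanning tree of $\G$ all of whose edges point away from $r$. We identify it with its set of edges, and write $\Tr(\G,r)$ for the set of such trees. A vertex $u$ is an \textit{ancestor} of $v$ in a tree $T$ if it lies on the path in $T$ from $r$ to $v$. The length of this path is the \textit{depth} of $v$.
\end{definition}

\begin{definition}
A \textit{weighting} of $\G$ assigns a power $w(e)$ of $t$ to each edge $e$. It is \textit{balanced} if, at each vertex, the incoming and outgoing edges have the same total weight. The weight $w(S)$ of a set $S$ of edges is the product of the weights of its elements.
\end{definition}

\begin{lemma}\label{rootlemma}
If $w$ is balanced then $\tau(\G)=\sum_{T\in\Tr(\G,r)}w(T)$ does not depend on $r$.
\end{lemma}
\begin{proof}
Discard all loops. Form the matrix whose $(v,v)$ entry is the total weight of the edges ending at $v$, and whose $(u,v)$ entry, for $u\neq v$, is minus the total weight of the edges from $u$ to $v$. By Tutte's matrix-tree theorem \cite{Tutte}, the given sum is the $(r,r)$ cofactor. Every row and every column sums to zero, so all cofactors are equal.
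\end{proof}

\begin{definition}
A tree $T$ \textit{follows} a cycle $C$ if exactly one edge of $C$ is missing from $T$. We then denote this edge by $e(C,T)$.
\end{definition}

The next identity is a form of the classical decomposition of the stationary flow of a Markov chain into cycles (see \cite{Kalpazidou}). The bijection in its proof is used for Seifert circles in \cite{Banks} Section 3.3.

\begin{proposition}\label{cycleprop}
Suppose $w$ is balanced. For any vertex $r$ and any edge $f$,
\[
\sum_{C\ni f}\ \sum_{\substack{T\in\Tr(\G,r)\\ T\text{ follows }C}}w(T)\,w(e(C,T))=w(f)\,\tau(\G),
\]
where the outer sum is over all cycles containing $f$.
\end{proposition}
\begin{proof}
Fix a cycle $C$, and let $\bar r$ be the image of $r$ in $\G/C$. Contracting $C$ takes a tree that follows $C$ to an element of $\Tr(\G/C,\bar r)$. This map has an inverse. Given $T'\in\Tr(\G/C,\bar r)$, let $u=r$ if $r$ lies on $C$. Otherwise exactly one edge of $T'$ ends on $C$, and we let $u$ be its terminal vertex in $\G$. Now add to $T'$ every edge of $C$ except the one ending at $u$.

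The inner sum is therefore $w(C)\tau(\G/C)$. Since $\G/C$ is balanced, Lemma \ref{rootlemma} shows that this does not depend on $r$.

We may thus take $r$ to be the terminal vertex of $f$. No tree then contains $f$. Each tree $T$ follows exactly one cycle through $f$, namely the union of $f$ with the path in $T$ from $r$ to the initial vertex of $f$. The result follows.
\end{proof}

%------------------------------

\section{The Alexander polynomial}\label{alexsec}

\subsection{Crowell's formula}\label{crowellsec}

Let $D$ be a connected, reduced, alternating diagram of a link $L$, with at least one crossing. Let $\G$ be the digraph whose vertices are the crossings of $D$ and whose edges are the arcs between consecutive crossings, each directed from its overcrossing end to its undercrossing end. Fix a vertex $r$. From now on, a \textit{tree} is an element of $\Tr(\G,r)$.

Each vertex has two incoming and two outgoing edges, and these alternate around it. As $D$ is reduced, $\G$ has no loops and no region has two corners at one crossing. Hence the boundary $\partial F$ of each region $F$ is a cycle in $\G$. The two regions on either side of an edge give different cycles, since these leave the terminal vertex of the edge in different directions.

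The two edges ending at a crossing lie on opposite sides of the overpass, which is oriented by $L$. Let $\mathcal{H}$ be the set of edges that arrive on the left of the overpass.

\begin{theorem}[\cite{Crowell} Theorem 2.12]\label{crowellthm}
Up to a power of $t$, the sum $\sum_{T}t^{|T\cap\mathcal{H}|}$ over all trees is equal to $P_L(t)$.
\end{theorem}

By the symmetry of $P_L$, it makes no difference if left and right are exchanged here. Crowell's weighting need not be balanced, but this can be corrected as follows.

\begin{definition}
Number the regions of $D$ by integers, so that the number increases by one whenever we cross a strand of $L$ from its right to its left. This is Alexander's numbering. The \textit{level} $\ell(e)$ of an edge $e$ is the smaller of the numbers of the two regions beside it. Set $w(e)=t^{\ell(e)}$.
\end{definition}

\begin{lemma}\label{levellemma}
The weighting $w$ is balanced, the two edges ending at any vertex have levels differing by one, and $\tau(\G)=t^{\kappa}P_L(t)$ for some $\kappa\in\mathbb{Z}$.
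\end{lemma}
\begin{proof}
The regions around a crossing $v$ have numbers $j,j+1,j+2,j+1$ in cyclic order, for some $j=j(v)$. Of the two incoming edges, the one on the right of the overpass has level $j$ and the one on the left has level $j+1$. The two outgoing edges lie on opposite sides of the underpass, so they also have levels $j$ and $j+1$. This gives the first two statements. It also shows that
$w(T)=t^{|T\cap\mathcal{H}|}\prod_{v\neq r}t^{j(v)}$ for each tree $T$. Now apply Theorem \ref{crowellthm}.
\end{proof}

\begin{definition}
The \textit{degree} of a tree $T$ is $\deg T=\sum_{e\in T}\ell(e)-\kappa$.
\end{definition}

Thus $\deg T\geq0$ for every tree, and there are exactly $a_k$ trees of degree $k$.

\subsection{Twisting}

In this subsection diagrams are alternating, but need not be reduced. We write $P_D$ for the polynomial $P_L$ of the link with diagram $D$, with $P_D=0$ if $D$ is disconnected.

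Fix a twist in a connected diagram. Let $D_n$ be the diagram in which this twist is given $n$ crossings, with the same handedness. If the twist is antiparallel, let $D_\infty$ be given by taking the oriented smoothing of one of its crossings and untwisting the others. Formulae of the following kind are well known (see \cite{Jong}, \cite{AJK}).

\begin{lemma}\label{skeinlemma}
\begin{itemize}
\item[(1)] For an antiparallel twist with $n\geq3$ crossings,
\[P_{D_n}=P_{D_{n-2}}+(1+t)P_{D_\infty}.\]
\item[(2)] For a coherent twist with $n\geq2$ crossings,
\[P_{D_n}=(1+t+\cdots+t^{n-1})P_{D_1}-(t+\cdots+t^{n-1})P_{D_0}.\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $d=\deg P_{D_n}$. We apply Conway's skein relation at a crossing of the twist. We also use the Tait graph in which the twist gives parallel edges.

(1) The bigons of the twist are bounded by Seifert circles. By Theorem \ref{cmthm}, $P_{D_{n-2}}$ has degree $d$, and $P_{D_\infty}$ is zero or has degree $d-1$. The skein relation therefore reads
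\[P_{D_n}=\pm P_{D_{n-2}}\pm(1+t)P_{D_\infty}.\]
If $P_{D_\infty}=0$ we are done. Otherwise, deletion and contraction in the Tait graph give $P_{D_n}(1)=P_{D_{n-2}}(1)+2P_{D_\infty}(1)$, so both signs are positive.

(2) All the diagrams $D_m$ have the same number of Seifert circles. So $P_{D_{n-1}}$ has degree $d-1$, and $P_{D_{n-2}}$ is zero or has degree $d-2$. This time
\[P_{D_n}=\pm(1+t)P_{D_{n-1}}\pm tP_{D_{n-2}}.\]
Setting $t=0$ shows that the first sign is positive. If $P_{D_{n-2}}\neq0$, the Tait graph gives $P_{D_n}(1)=2P_{D_{n-1}}(1)-P_{D_{n-2}}(1)$, so the second sign is negative. The stated formula follows by induction on $n$.
\end{proof}

\begin{proposition}\label{upperprop}
Let $D$ be a connected alternating diagram whose crossings are partitioned into $k$ twists. Let $0<t<1$ and $M=\max\{3,2/(1-t)\}$. Then $P_D(t)\leq M^kP_D(0)$.
\end{proposition}
\begin{proof}
We use induction on the number of crossings. Suppose first that one of the twists is antiparallel, with $n\geq3$ crossings. The crossings of $D_{n-2}$ form $k$ twists, and those of $D_\infty$ form $k-1$ twists. By Lemma \ref{skeinlemma}(1), and since $1+t\leq M$,
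\[
P_D(t)\leq M^kP_{D_{n-2}}(0)+(1+t)M^{k-1}P_{D_\infty}(0)\leq M^kP_D(0).
\]

Now suppose there is no such twist. Let $m$ be the number of coherent twists, and shorten each of them to a single crossing. This gives a connected alternating diagram $D'$. By Lemma \ref{skeinlemma}(2),
\[P_D(t)\leq(1-t)^{-m}P_{D'}(t)\leq(1-t)^{-m}P_{D'}(1).\]
The other $k-m$ twists of $D'$ have at most two crossings each. A spanning tree of a Tait graph can meet a single edge in two ways, and a pair of edges that are parallel or in series in at most three ways. Hence $P_{D'}(1)\leq2^m3^{k-m}$, and $P_D(t)\leq M^k\leq M^kP_D(0)$.
\end{proof}

%------------------------------

\section{Trees in the digraph of a link diagram}\label{treesec}

We return to the setting of Section \ref{crowellsec}, and write $P=P_L$.

\subsection{Exchanging edges}

\begin{definition}
Let $T$ be a tree, and let $e\notin T$ be an edge from $u$ to $v$. Say $e$ is \textit{free} for $T$ if $v$ is not an ancestor of $u$. In this case $v\neq r$, so the other edge $e'$ ending at $v$ lies in $T$. A free edge $e$ is \textit{lowering} if $\ell(e)=\ell(e')-1$, and \textit{raising} if $\ell(e)=\ell(e')+1$.
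\end{definition}

\begin{remark}\label{exchangeremark}
If $e$ is free, replacing $e'$ by $e$ gives another tree. The set of vertices that have $v$ as an ancestor is unchanged, so $e'$ is free for the new tree. We thus have a bijection between pairs (tree of degree $k$, raising edge) and pairs (tree of degree $k+1$, lowering edge).
\end{remark}

Making several exchanges at once may create a cycle. However, we can always make at least half of them.

\begin{lemma}\label{loweringlemma}
A tree $T$ has at most $2\deg T$ lowering edges.
\end{lemma}
\begin{proof}
At each vertex, order the edges of $T$ that start there. Let $<_1$ be the order in which a depth-first search of $T$ from $r$ first reaches the vertices. Let $<_2$ be the corresponding order when the choice at every vertex is reversed. In both orders a vertex comes after all its other ancestors. If neither of two vertices is an ancestor of the other, then $<_1$ and $<_2$ compare them in opposite ways. Hence, if there is a free edge from $u$ to $v$, then $u<_1v$ or $u<_2v$.

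Let $S_i$ be the set of lowering edges that are increasing for $<_i$. Distinct free edges have distinct terminal vertices. Add all edges of $S_i$ to $T$, and remove the edges of $T$ with the same terminal vertices. In the result, no edge ends at $r$, exactly one edge ends at each other vertex, and every edge is increasing for $<_i$. It is therefore a tree, and its degree is $\deg T-|S_i|$. Since degrees are non-negative, $|S_1\cup S_2|\leq2\deg T$.
\end{proof}

\subsection{Exposed regions}

\begin{definition}
A tree $T$ \textit{surrounds} a region $F$ if it follows the cycle $\partial F$. Otherwise $F$ is \textit{exposed} by $T$. Let $\ex(T)$ be the number of regions exposed by $T$.
\end{definition}

\begin{lemma}\label{freelemma}
If $F$ is exposed by $T$ then $\partial F$ contains a free edge.
\end{lemma}
\begin{proof}
Suppose $\partial F$ has no free edge. Choose a vertex $u$ of $\partial F$ of least depth. Starting at $u$, follow $\partial F$ up to the first edge $e$ that is not in $T$, and let $z$ be the initial vertex of $e$. Since $e$ is not free, it ends at an ancestor of $z$. By the choice of $u$, this ancestor lies on the path from $u$ to $z$ that we have just followed. As $\partial F$ repeats no vertex, $e$ must end at $u$. Thus $e$ is the only edge of $\partial F$ missing from $T$, and $T$ surrounds $F$.
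\end{proof}

\begin{proposition}\label{fewprop}
$\sum_T\ex(T)\,t^{\deg T}\preceq4(1+t)P'(t)$.
\end{proposition}
\begin{proof}
Let $b_k$ be the number of pairs (tree of degree $k$, lowering edge). By Lemma \ref{loweringlemma}, $b_k\leq2ka_k$. By Remark \ref{exchangeremark}, the number of pairs (tree of degree $k$, free edge) is $b_k+b_{k+1}$. Each edge lies on the boundary of two regions, so Lemma \ref{freelemma} gives
\[
\sum_{\deg T=k}\ex(T)\leq2(b_k+b_{k+1})\leq4ka_k+4(k+1)a_{k+1}.
\]
The right-hand side is the coefficient of $t^k$ in $4(1+t)P'(t)$.
\end{proof}

An individual tree may expose very few regions. We next show that this does not happen on average.

\begin{definition}
For a region $F$ and a real number $t>0$, let
\[
q_t(F)=\frac{1}{P(t)}\sum_{T\text{ exposes }F}t^{\deg T}.
\]
Let $N(F)$ be the number of trees of degree $0$ or $1$ that expose $F$.
\end{definition}

\begin{proposition}\label{pairprop}
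Let $F$ and $F'$ be the regions on the two sides of an edge. Then the following hold.
\begin{itemize}
\item[(1)] $q_t(F)+q_t(F')\geq t$ for $0<t\leq1$.
\item[(2)] $N(F)+N(F')\geq a_0$.
\end{itemize}
\end{proposition}
\begin{proof}
Call the edge $f$, and let $j=\ell(f)$. We may assume that $F$ has number $j$ and $F'$ has number $j+1$. Then each edge of $\partial F$ has level $j-1$ or $j$, and each edge of $\partial F'$ has level $j$ or $j+1$.

Apply Proposition \ref{cycleprop} to $f$, and keep only the terms coming from the two cycles $\partial F$ and $\partial F'$. Dividing by $t^{\kappa+j}$ gives
\begin{equation}\label{paireqn}
\sum_{T\text{ surrounds }F}t^{\deg T+\varepsilon(T)}+\sum_{T\text{ surrounds }F'}t^{\deg T+\varepsilon'(T)}\ \preceq\ P(t),
\end{equation}
where $\varepsilon(T)\in\{-1,0\}$ and $\varepsilon'(T)\in\{0,1\}$.

(1) If $0<t\leq1$ then $t^{\varepsilon(T)}\geq1$ and $t^{\varepsilon'(T)}\geq t$. So \eqref{paireqn} implies
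\[(1-q_t(F))+t\,(1-q_t(F'))\leq1.\]
Hence $t\leq q_t(F)+t\,q_t(F')\leq q_t(F)+q_t(F')$.

(2) Add up the coefficients of $t^i$ in \eqref{paireqn} for $i\leq1$. The right-hand side gives $a_0+a_1$. The first sum counts every tree of degree at most $1$ that surrounds $F$, and there are $a_0+a_1-N(F)$ of these. The second sum counts every tree of degree $0$ that surrounds $F'$, and there are at least $a_0-N(F')$ of these. The inequality follows.
\end{proof}

\subsection{Matching regions}

\begin{definition}
A \textit{matching} in $D$ is a collection of disjoint pairs of regions such that the two regions in each pair share an edge. Let $\nu(D)$ be the greatest number of pairs in a matching.
\end{definition}

\begin{lemma}\label{matchlemma}
Let $D$ be a diagram of a prime alternating link $L$, as in Convention \ref{diagconv}. Then $\tw(L)+5\leq3\nu(D)$.
\end{lemma}
\begin{proof}
The checkerboard colouring shows that the dual graph of $\G$ is bipartite. By K\H{o}nig's theorem, there is a set $X$ of $\nu(D)$ regions such that every edge of $\G$ lies on the boundary of a region in $X$.

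Consider the four regions at a crossing. If one of them is not in $X$ then both of its neighbours are. So at each crossing we may choose two opposite regions that are both in $X$. They are distinct because $D$ is reduced. Place a vertex in each region of $X$, and draw an edge through each crossing joining the chosen pair. This gives a planar graph with $\nu(D)\geq2$ vertices and no loops.

Two edges with the same endpoints form a simple closed curve that meets $D$ only at two crossings. Since $D$ is twist-reduced, these crossings lie in the same twist. Therefore $\tw(L)$ is at most the number of edges in the underlying simple graph. This number is $1$ if $\nu(D)=2$, and at most $3\nu(D)-6$ otherwise.
\end{proof}

\begin{corollary}\label{lowercor}
Let $L$ be a prime alternating link. Then the following hold.
\begin{itemize}
\item[(1)] $\displaystyle\frac{P'(t)}{P(t)}\geq\frac{t}{12(1+t)}\,(\tw(L)+5)$ for $0<t\leq1$.
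\item[(2)] $24(a_1+a_2)\geq(\tw(L)+5)\,a_0$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $D$ as in Convention \ref{diagconv}, and a matching with $\nu=\nu(D)$ pairs. Sum Proposition \ref{pairprop}(1) over these pairs and use Proposition \ref{fewprop}. This gives
\[
t\nu\leq\sum_Fq_t(F)=\frac{1}{P(t)}\sum_T\ex(T)\,t^{\deg T}\leq4(1+t)\frac{P'(t)}{P(t)}.
\]
In the same way, Proposition \ref{pairprop}(2) gives
\[
a_0\nu\leq\sum_{\deg T\leq1}\ex(T)\leq4a_1+(4a_1+8a_2).
\]
Both statements now follow from Lemma \ref{matchlemma}.
\end{proof}

%------------------------------

\section{Proofs of the theorems}\label{proofsec}

\subsection{Twist number and volume}

\begin{proof}[Proof of Theorem \ref{twistthm}]
For the lower bound, integrate Corollary \ref{lowercor}(1) from $0$ to $t$. For the upper bound, apply Proposition \ref{upperprop} to a diagram as in Convention \ref{diagconv}.
\end{proof}

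\begin{proof}[Proof of Theorem \ref{volthm}]
A hyperbolic link is prime. Since $\frac12-\log\frac32>\frac{12}{127}$, Theorem \ref{twistthm} with $t=\frac12$ gives
\begin{equation}\label{halfeqn}
\frac{\tw(L)+5}{127}\leq\lambda(L)\leq\tw(L)\log4.
\end{equation}
By Theorem \ref{lackenbythm}, $\vol(L)\leq1270\,v_3\,\lambda(L)\leq1300\,\lambda(L)$.

For the other direction we claim that $\vol(L)\geq\frac23v_3\tw(L)$. Every cusped orientable hyperbolic 3--manifold has volume at least $2v_3$ (\cite{CM}), which proves the claim when $\tw(L)\leq3$. When $\tw(L)\geq4$, Theorem \ref{lackenbythm} gives $\vol(L)\geq\frac14v_8\tw(L)$, which is stronger than the claim. Finally, $\frac23v_3/\log4>0.48$.
\end{proof}

The theorem has the following form for alternating links that need not be hyperbolic. By \cite{Menasco}, each prime factor of a non-split alternating link is alternating, and is either hyperbolic or a $(2,n)$--torus link.

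\begin{corollary}
Let $L$ be a non-split alternating link. Let $V$ be the total volume of its hyperbolic prime factors, and let $p$ be the number of its other prime factors. Then $0.48\,\lambda(L)\leq V+p\leq1300\,\lambda(L)$.
\end{corollary}
\begin{proof}
The Alexander polynomial is multiplicative under connected sum, so $\lambda$ is additive. We may therefore assume $L$ is prime. If $L$ is not hyperbolic then $\tw(L)=1=V+p$, and \eqref{halfeqn} gives the result.
\end{proof}

\subsection{The first three coefficients}

\begin{proof}[Proof of Theorem \ref{coeffthm}]
The first inequality is Corollary \ref{lowercor}(2). The second holds because $\frac14(a_1+a_2)\leq P_L(\frac12)\leq4^{\tw(L)}a_0$. The bound on the volume follows from the first inequality and Theorem \ref{lackenbythm}, since $240v_3<244$.
\end{proof}

This gives a finiteness result to set beside that of \cite{Banks}.

\begin{corollary}
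Let $\mathcal{L}$ be a set of hyperbolic alternating links. The following are equivalent.
\begin{itemize}
\item[(1)] The ratio $(a_1+a_2)/a_0$ is bounded on $\mathcal{L}$.
\item[(2)] The volume is bounded on $\mathcal{L}$.
\item[(3)] There is a finite set of alternating diagrams from which every link in $\mathcal{L}$ is obtained by lengthening twists.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorems \ref{coeffthm} and \ref{lackenbythm}, each of (1) and (2) is equivalent to a bound on the twist number. Given such a bound, remove pairs of crossings from each twist until at most three remain. Only finitely many diagrams arise, so (3) holds. Conversely, (3) bounds the number of twists in some diagram of each link. The upper bound of Theorem \ref{lackenbythm} holds for the number of twists in any diagram (\cite{Lackenby}), so (2) follows.
\end{proof}

\subsection{Zeros}

By equidistribution we mean that the probability measures on the zeros, counted with multiplicity, converge weakly to the uniform measure on the unit circle.

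\begin{proof}[Proof of Theorem \ref{zerothm}]
We drop the subscript $n$. The zeros $z_1,\dots,z_d$ of $P=P_L$ are the negatives of those of $\Delta^0_L$, so we may work with them instead. By Theorem \ref{lackenbythm}, $\vol(L)/d\to0$ if and only if $\tw(L)/d\to0$.

Suppose $\tw(L)/d\to0$, and let $h=\log(P(1)/a_0)$. Fix $0<t<1$. Since $a_k=a_{d-k}$ and $t^k+t^{d-k}\geq2t^{d/2}$, we have $P(t)\geq t^{d/2}P(1)$. The upper bound in Theorem \ref{twistthm} then gives $\limsup h/d\leq\frac12\log(1/t)$. Letting $t\to1$ shows that $h/d\to0$.

By the theorem of Erd\H{o}s and Tur\'an \cite{ET}, the number of zeros with argument in a given interval of length $\theta$ differs from $\theta d/2\pi$ by at most $16\sqrt{dh}$, which is $o(d)$. By Jensen's formula, $\sum_i\log\max\{1,|z_i|\}\leq h$. So, for fixed $\delta>0$, only $o(d)$ zeros have modulus greater than $1+\delta$. The zeros are symmetric under $z\mapsto1/z$, so only $o(d)$ have modulus less than $1/(1+\delta)$. Hence the zeros become equidistributed.

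Conversely, suppose the zeros become equidistributed. Define
\[
\phi(z)=\int_{1/2}^{3/4}\log|u-z|\,du-\int_{1/4}^{1/2}\log|u-z|\,du.
\]
This function is continuous on $\mathbb{C}$ and tends to $0$ at infinity. Its mean over the unit circle is $0$, because the same is true of $\log|u-z|$ whenever $|u|<1$. Thus $\sum_i\phi(z_i)=o(d)$. On the other hand, Corollary \ref{lowercor}(1) gives $P'/P\geq\tw(L)/60$ on $[\frac14,\frac34]$. Therefore
\[
\sum_i\phi(z_i)=\int_{1/4}^{1/2}\log\frac{P(u+\frac14)}{P(u)}\,du\geq\frac{\tw(L)}{960},
\]
and so $\tw(L)/d\to0$.
\end{proof}

\subsection{Limitations of the proof}

We have not tried to optimise the constants, and do not expect them to be sharp. The restriction $t<1$ in Theorem \ref{twistthm} is necessary. Lengthening a coherent twist fixes $a_0$ and the twist number, while $P_L(1)\geq d+1$ grows without bound. At the other end of the interval, our lower bound is quadratic in $t$. This is why $a_2$ appears in Theorem \ref{coeffthm}, and we do not know whether it can be omitted.

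The results of \cite{Banks} hold for homogeneous links, a class that includes all positive links. Our upper bounds on volume do not. To see this, take $m$ coprime to $3$, and let $K_N$ be the closure of the 3--braid $\beta\,(\sigma_1\sigma_2)^{3N}$, where $\beta=(\sigma_1\sigma_2^{-1})^m$. For large $N$ this is a positive braid. By Thurston's Dehn surgery theorem, $K_N$ is hyperbolic for large $N$, and its volume tends to that of the mapping torus of $\beta$, which is proportional to $m$. If $B(t)$ is the reduced Burau matrix of $\beta$ then, for large $N$,
\[
\Delta^0_{K_N}(t)=\frac{\det\big(I-t^{3N}B(t)\big)}{1+t+t^2}.
\]
So the first three coefficients are eventually $1,-1,0$, and $\lambda(K_N)\to\log\frac43$, whatever the value of $m$.

Finally, our inequalities control the coefficients of $P_L$ only on average. They do not prove Fox's conjecture that the sequence $(a_k)$ is trapezoidal. See \cite{HMV} for the special alternating case, and \cite{AJK}, \cite{CFHKT} for further work on that problem.

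%------------------------------

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, Lower bounds on volumes of hyperbolic Haken 3-manifolds, with an appendix by N.~Dunfield, \textit{J. Amer. Math. Soc.} 20 (2007), 1053--1077.

\bibitem{AJK} S.~Azarpendar, A.~Juh\'asz and T.~K\'alm\'an, On Fox's trapezoidal conjecture, arXiv:2406.08662.

\bibitem{Banks} J.~E.~Banks, Homogeneous links, Seifert surfaces, digraphs and the reduced Alexander polynomial, arXiv:1101.1412.

\bibitem{CM} C.~Cao and G.~R.~Meyerhoff, The orientable cusped hyperbolic 3-manifolds of minimum volume, \textit{Invent. Math.} 146 (2001), 451--478.

\bibitem{CFHKT} D.~Cimasoni, L.~Ferretti, M.~Harper, B.-M.~Kohli and G.~Tahar, On the Fox, Stoimenow and Hirasawa--Murasugi conjectures, arXiv:2612.39215.

\bibitem{Crowell} R.~Crowell, Genus of alternating link types, \textit{Ann. of Math.} 69 (1959), 258--275.

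\bibitem{DL} O.~Dasbach and X.-S.~Lin, A volumish theorem for the Jones polynomial of alternating knots, \textit{Pacific J. Math.} 231 (2007), 279--291.

\bibitem{Dunfield} N.~Dunfield, An interesting relationship between the Jones polynomial and hyperbolic volume, online note.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an, On the distribution of roots of polynomials, \textit{Ann. of Math.} 51 (1950), 105--119.

\bibitem{FJ} S.~Friedl and N.~Jackson, Approximations to the volume of hyperbolic knots, preprint (2011).

\bibitem{HMV} E.~Hafner, K.~M\'esz\'aros and A.~Vidinas, Log-concavity of the Alexander polynomial, \textit{Int. Math. Res. Not.} (2024).

\bibitem{Jong} I.~D.~Jong, Alexander polynomials of alternating knots of genus two, \textit{Osaka J. Math.} 46 (2009), 353--371.

\bibitem{Kalfagianni} E.~Kalfagianni, Alexander polynomial, finite type invariants and volume of hyperbolic knots, \textit{Algebr. Geom. Topol.} 4 (2004), 1111--1123.

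\bibitem{Kalpazidou} S.~Kalpazidou, \textit{Cycle representations of Markov processes}, Springer, 1995.

\bibitem{Lackenby} M.~Lackenby, The volume of hyperbolic alternating link complements, with an appendix by I.~Agol and D.~Thurston, \textit{Proc. London Math. Soc.} 88 (2004), 204--224.

\bibitem{Menasco} W.~Menasco, Closed incompressible surfaces in alternating knot and link complements, \textit{Topology} 23 (1984), 37--44.

\bibitem{Murasugi1} K.~Murasugi, On the genus of the alternating knot I, II, \textit{J. Math. Soc. Japan} 10 (1958), 94--105, 235--248.

\bibitem{Murasugi2} K.~Murasugi, On the Alexander polynomial of the alternating knot, \textit{Osaka Math. J.} 10 (1958), 181--189.

\bibitem{Ni} Y.~Ni, A characterization of $T_{2g+1,2}$ among alternating knots, \textit{Acta Math. Sin. (Engl. Ser.)} 37 (2021).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, Heegaard Floer homology and alternating knots, \textit{Geom. Topol.} 7 (2003), 225--254.

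\bibitem{Stoimenow} A.~Stoimenow, Graphs, determinants of knots and hyperbolic volume, \textit{Pacific J. Math.} 232 (2007), 423--451.

\bibitem{Tutte} W.~T.~Tutte, The dissection of equilateral triangles into equilateral triangles, \textit{Proc. Cambridge Philos. Soc.} 44 (1948), 463--482.

\end{thebibliography}

\end{document}
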